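# AN ELEMENTARY PROOF OF THE BOUNDARY EXPANSIONS OF THE POISSON AND HARMONIC BERGMAN KERNELS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Engliš's complete description of the boundary singularities of the Poisson kernel and the harmonic Bergman kernel of a smoothly bounded domain. It uses neither pseudodifferential operators nor the Fourier transform. The singular terms are produced by integrating polyharmonic functions in the normal direction. We also show that the published formula for the Bergman kernel lacks one variable, without which it fails for the ball, and we prove the corrected formula.

## 1. INTRODUCTION

Fefferman [5] showed that the Bergman kernel of a smoothly bounded, strictly pseudoconvex domain is the sum of a pole and a logarithm, with coefficients smooth up to the boundary. Engliš [4] found the counterpart of this theorem for harmonic functions. Our purpose is to derive it by elementary means.

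Throughout, $\Omega\subset\mathbf R^n$, $n\ge2$, is a bounded domain with $C^\infty$ boundary. Its *Poisson kernel* $K(x,\zeta)$ gives the harmonic extension $\int_{\partial\Omega}K(x,\zeta)\varphi(\zeta)\,d\zeta$ of $\varphi\in C(\partial\Omega)$. Its *harmonic Bergman kernel* $H(x,y)$ is the reproducing kernel of the space $L^2_{\rm harm}(\Omega)$ of square integrable harmonic functions. Size estimates for $K$ were proved by Krantz [12], and for $H$ by Kang and Koo [10].

Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. For $y$ near $\partial\Omega$, let $\tilde y$ be its mirror image in the nearest boundary point. Put $c_n=\Gamma(n/2)/\pi^{n/2}$.

**Theorem 1.** *There are $F\in C^\infty(\partial\Omega\times[0,\infty)\times\mathbf S^{n-1})$ and $G\in C^\infty(\overline\Omega\times\partial\Omega)$ such that $F(\zeta,0,\nu)\equiv1$ and, on $\Omega\times\partial\Omega$,*

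$$K(x,\zeta)=\frac{c_nd(x)}{|x-\zeta|^n}\Big[F\Big(\zeta,|x-\zeta|,\frac{x-\zeta}{|x-\zeta|}\Big)+|x-\zeta|^nG(x,\zeta)\log|x-\zeta|\Big].\tag{1}$$

**Theorem 2.** *The kernel $H$ is smooth on $\overline\Omega\times\overline\Omega$ off the boundary diagonal. There are $F\in C^\infty(\overline\Omega\times\overline\Omega\times[0,\infty)\times\mathbf S^{n-1}\times[0,1])$ and $G\in C^\infty(\overline\Omega\times\overline\Omega)$ such that, for all $x\in\Omega$ and all $y\in\Omega$ near $\partial\Omega$,*

$$H(x,y)=\frac{2c_n}{|x-\tilde y|^n}F\Big(x,y,|x-\tilde y|,\frac{x-\tilde y}{|x-\tilde y|},\frac{d(y)}{|x-\tilde y|}\Big)+G(x,y)\log|x-\tilde y|.\tag{2}$$

*Moreover, $F(x,x,0,\nu,\tau)=n\langle\nu,\nabla d(x)\rangle^2-1$ for $x\in\partial\Omega$.*

Theorem 1 is exactly [4, Theorem 1]. Formula (2) differs from [4, Theorem 2] only in the last argument of $F$, which is absent there. This change cannot be avoided: **without that argument the statement is false for the unit ball in every dimension** (Proposition 9). The slip occurs in a final change of variables in [4]. We check in §6.1 that (2) implies the description obtained there before that step.

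The proof in [4] places the Poisson operator $\mathbf K$ in the Boutet de Monvel calculus and writes the Bergman projection as $\mathbf K(\mathbf K^*\mathbf K)^{-1}\mathbf K^*$. It then passes from symbols to kernels through Fourier transforms of homogeneous distributions. Guillarmou, Moroianu and Park [7] obtained related results for Dirac operators by scattering theory.

Here both theorems come from one equation, $\Delta^m(d^mv)=f$, with $m=1$ for $K$ and $m=2$ for $H$. We solve it by removing homogeneous error terms one at a time. That scheme is classical; see Kondrat'ev [11] and Lee and Parker [13]. The closest precedent is the work of Hang, Wang and Yan [8, §5], who obtain in this way the first $n$ terms of the Poisson kernel with a fixed pole, stopping before the logarithm. Mayer and Ndiaye [15] treat a fractional analogue. The link between $H$ and $\Delta^2$ is also classical [6], [3], and building polyharmonic functions by multiplying with a linear function goes back to Almansi [1].

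What we add is the observation that all error terms are *polyharmonic* functions of $x-\tilde y$, depending polynomially on $d(y)$. For such data the half-space problem is solved by taking primitives. This works to all orders, for interior as well as boundary poles, and without flattening the boundary.

Section 2 lists the standard tools and gives criteria for recognizing the two kernels. Section 3 solves the equation above. Theorems 1 and 2 are deduced in Sections 4 and 5, and Section 6 contains two remarks.

NOTATION. Functions are real-valued, and $N=N_\zeta$ is the inner unit normal at $\zeta\in\partial\Omega$. We write $\Phi$ for the usual fundamental solution of $\Delta$. It is a multiple of $|w|^{2-n}$, or of $\log|w|$ if $n=2$, and $\nabla\Phi(w)=\frac{c_n}2\,w/|w|^n$.

## 2. PRELIMINARY FACTS

**2.1 Standard tools.** We use three textbook results, all of which concern smooth functions only.

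The first is Borel's lemma: a formal power series whose coefficients depend smoothly on parameters is the Taylor series of a smooth function [9, Theorem 1.2.6]. The second is that a function smooth up to a boundary extends smoothly across it [16].

The third is regularity for the Dirichlet problem [14, Chapter 2]. For $m=1,2$ and $f\in C^\infty(\overline\Omega)$, there is a unique $u\in C^\infty(\overline\Omega)$ with $\Delta^mu=f$ whose derivatives of order less than $m$ vanish on $\partial\Omega$. By Taylor's formula, $u/d^m\in C^\infty(\overline\Omega)$. Thus

$$L_mv:=\Delta^m(d^mv)$$

is a continuous bijection of the Fréchet space $C^\infty(\overline\Omega)$. Its inverse is continuous by the open mapping theorem, and therefore preserves smooth dependence on parameters.

**2.2 Recognizing the kernels.**

**Proposition 3.** *Suppose that $K_1\in C(\Omega\times\partial\Omega)$ is harmonic in $x$ and*
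$$K_1(x,\zeta)=d(x)\big[c_n|x-\zeta|^{-n}+O(|x-\zeta|^{1-n})\big].$$
*Then $K_1=K$.*

*Proof.* For $\varphi\in C(\partial\Omega)$, the function $h(x)=\int K_1(x,\zeta)\varphi(\zeta)\,d\zeta$ is harmonic. Let $x=a+\delta N_a$, where $a\to a_0$ in $\partial\Omega$ and $\delta\searrow0$. Then $|x-\zeta|\ge\max(\delta,|\zeta-a|/2)$. So the error term contributes $O(\delta|\log\delta|)$, and the points $\zeta$ outside a ball of fixed radius about $a$ contribute $O(\delta)$. Within that ball, write $\partial\Omega$ as a graph over the tangent plane at $a$ and dilate by $1/\delta$. Dominated convergence gives
$$h(x)\to\varphi(a_0)\int_{\mathbf R^{n-1}}c_n(1+|z|^2)^{-n/2}\,dz=\varphi(a_0).$$
Hence $h$ is the harmonic extension of $\varphi$. $\square$

**Proposition 4.** *Let $y\in\Omega$ and $\Phi_y=\Phi(\cdot-y)$. If $u\in C^\infty(\overline\Omega)$, $\Delta^2u=0$, and $u-\Phi_y=O(d^2)$ near $\partial\Omega$, then $H(\cdot,y)=\Delta u$.*

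*Proof.* Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $y$, and put $g=u-(1-\eta)\Phi_y$. Then
$$\Delta u=\Delta g+\delta_y-\Delta(\eta\Phi_y).$$
Pair this with $h\in L^2_{\rm harm}(\Omega)$. The function $g$ is smooth and $O(d^2)$, hence a limit in $W^{2,2}(\Omega)$ of test functions, so the first term gives zero. So does the last, because $\eta\Phi_y$ has compact support. Thus $\int h\,\Delta u=h(y)$, and $\Delta u\in L^2_{\rm harm}(\Omega)$. $\square$

## 3. THE DIRICHLET PROBLEM WITH SINGULAR DATA

**3.1 Variables.** Let $M=\overline\Omega\times\partial\Omega\times[0,\epsilon]$. For $(x,\zeta,t)\in M$ put
$$y=\zeta+tN,\qquad \tilde y=\zeta-tN,\qquad w=x-\tilde y,\qquad r=|w|,\qquad \nu=\frac wr,\qquad \tau=\frac tr.$$
We take $\epsilon$ so small that $(\zeta,t)$ are coordinates for $y$ in a collar of the boundary, with $d(y)=\operatorname{dist}(\tilde y,\overline\Omega)=t$. Then $t\le r$ and $|x-\zeta|\le2r$. In particular, $r$ vanishes only where $x=\zeta$ and $t=0$. Let $M^\circ$ be the part of $M$ where $r>0$.

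Write $w=w'+w_NN$ with $w'\perp N$. From now on $d$ alone means $d(x)$. Set
$$s=\langle x-\zeta,N\rangle=w_N-t,\qquad \psi=s-d.$$
Since $\nabla d(\zeta)=N$, we have $\psi=O(|x-\zeta|^2)=O(r^2)$. After shrinking $\epsilon$,

$$|\psi|\le r/4\quad\text{and}\quad w_N=t+d+\psi\ge-r/4\qquad\text{whenever } r\le4\epsilon.\tag{3}$$

The operators $\Delta$, $\nabla$ and $\partial_N=\langle N,\nabla\rangle$ act on $x$, or equivalently on $w$, with $\zeta$ and $t$ held fixed.

**3.2 The half-space problem.** Let $D$ be the set of $(\zeta,w)\in\partial\Omega\times\mathbf R^n$ with $w\notin(-\infty,0]N$, and let $E=\langle w,\nabla\rangle$. Call $f\in C^\infty(D)$ *log-homogeneous of degree* $k\in\mathbf Z$ if $P=(E-k)f$ is a homogeneous polynomial of degree $k$ in $w$. For $k<0$ this means $P=0$. By Euler's identity, an equivalent condition is that
$$f=U+P\log|w|,$$
with $P$ such a polynomial and $U$ homogeneous of degree $k$ in $w$.

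Let $\mathcal A_k$ be the space of finite sums $f=\sum_{i\ge0}t^if_i$, with $f_i$ log-homogeneous of degree $k-i$, such that $\Delta^pf=0$ for some $p$. For example, $\Phi(w)\in\mathcal A_{2-n}$.

For $\ell$ affine in $w$,

$$\Delta^p(\ell f)=\ell\,\Delta^pf+2p\,\langle\nabla\ell,\nabla\Delta^{p-1}f\rangle.\tag{4}$$

Hence multiplication by a homogeneous polynomial of degree $l$ in $(w,t)$, with coefficients in $C^\infty(\partial\Omega)$, maps $\mathcal A_k$ into $\mathcal A_{k+l}$. Differentiation in $w$ maps $\mathcal A_k$ into $\mathcal A_{k-1}$.

**Lemma 5.** *If $f\in\mathcal A_k$ and $\Delta^pf=0$, there is $g\in\mathcal A_{k+1}$ with $\partial_Ng=f$ and $\Delta^pg=0$.*

*Proof.* Treating each power of $t$ separately, we may assume that $f$ does not involve $t$. Note that any $a\in C^\infty(D)$ with $\partial_Na=0$ satisfies $a(w)=a(w'+N)$. It is therefore a smooth function of $\zeta$ and $w'$, *including at $w'=0$*.

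With $P=(E-k)f$, put
$$g_0=\int_1^{w_N}f(w'+\sigma N)\,d\sigma,\qquad Q=\int_0^{w_N}P(w'+\sigma N)\,d\sigma.$$
Since $\partial_NE=(E+1)\partial_N$, the function $a=(E-k-1)g_0-Q$ satisfies $\partial_Na=0$. Let $a_j(w')$ be its Taylor term of degree $j$ at $0$, with $a_j=0$ for $j<0$, and let $R=a-\sum_{j\le k+1}a_j$. The function
$$b(w')=\sum_{j\le k}\frac{a_j(w')}{j-k-1}+\int_0^1R(\lambda w')\,\lambda^{-k-2}\,d\lambda$$
is smooth in $(\zeta,w')$, because the integrand is smooth up to $\lambda=0$. Integration by parts gives $(E-k-1)b=a-a_{k+1}$. Thus $g_1=g_0-b$ satisfies
$$\partial_Ng_1=f,\qquad (E-k-1)g_1=Q+a_{k+1},$$
and so is log-homogeneous of degree $k+1$.

Next, $q=\Delta^pg_1$ satisfies $\partial_Nq=0$, so it is smooth at the origin. It is also log-homogeneous. Its derivatives of high order are then bounded near $0$ and homogeneous of negative degree, so they vanish. Hence $q$ is a polynomial in $w'$, necessarily homogeneous of degree $k+1-2p$.

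The Laplacian on $N^\perp$ maps homogeneous polynomials of degree $j+2$ onto those of degree $j$. As a surjection of vector bundles over $\partial\Omega$, it has a smooth right inverse. So $q=\Delta^pq_1$ for a homogeneous polynomial $q_1(w')$ of degree $k+1$, smooth in $\zeta$. Take $g=g_1-q_1$. $\square$

**Lemma 6.** *For $m\ge1$ and $f\in\mathcal A_{k-m}$, there is $v\in\mathcal A_k$ with $\Delta^m(s^mv)=f$.*

*Proof.* If $p\ge1$ and $\Delta^pg=0$, then (4) and induction on $i$ give

$$\Delta^{p+i-1}(s^ig)=2^i\,p(p+1)\cdots(p+i-1)\,\partial_N^i\Delta^{p-1}g,\qquad \Delta^{p+i}(s^ig)=0.\tag{5}$$

We use induction on the least $p$ with $\Delta^pf=0$. If $p=0$, take $v=0$. Otherwise, $m$ applications of Lemma 5 give $g\in\mathcal A_k$ with
$$\Delta^pg=0,\qquad 2^m\,p(p+1)\cdots(p+m-1)\,\partial_N^mg=f.$$
By (5), the function $f-\Delta^m(s^mg)\in\mathcal A_{k-m}$ is annihilated by $\Delta^{p-1}$, so the induction hypothesis applies to it. $\square$

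**3.3 Summation.** For a function on $M^\circ$, write $u=O_*(r^\gamma)$ if all its derivatives of order $j$ in $(x,\zeta,t)$ are $O(r^{\gamma-j})$ as $r\to0$, for every $j\ge0$. For instance, $r=O_*(r)$, while $\nu$ and $\tau$ are $O_*(1)$. By (3), each element of $\mathcal A_k$ defines a function on $M^\circ$ for small $r$, and this function is $O_*(r^{k-1})$.

Let $\mathcal E_k$ be the space of $u\in C^\infty(M^\circ)$ having an expansion $u\sim\sum_{j\ge k}u_j$ with $u_j\in\mathcal A_j$. This means that, for each $\gamma$, we have $u-\sum_{j\le J}u_j=O_*(r^\gamma)$ for all large $J$. We record three properties.

(a) Differentiation in $x$ acts term by term and maps $\mathcal E_k$ into $\mathcal E_{k-1}$.

(b) Taylor expansion in $(x-\zeta,t)=(w-tN,t)$ shows that $C^\infty(M)\subset\mathcal E_0$. It also shows that multiplication by a function in $C^\infty(M)$ that is $O(r^l)$ maps $\mathcal E_k$ into $\mathcal E_{k+l}$, the two series being multiplied formally.

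(c) If $u\sim0$, all derivatives of $u$ tend to zero with $r$, so $u\in C^\infty(M)$.

**Lemma 7.** *Let $k\le0$. Every series $\sum_{j\ge k}u_j$ with $u_j\in\mathcal A_j$ is the expansion of some $u\in\mathcal E_k$. Every $u\in\mathcal E_k$ can be written as*

$$u=r^kF(\zeta,r,\nu,\tau)+G\log r,\tag{6}$$

*with $F\in C^\infty(\partial\Omega\times[0,\infty)\times\mathbf S^{n-1}\times[0,1])$ and $G\in C^\infty(M)$.*

*Proof.* By the definition of $\mathcal A_j$,
$$u_j=r^jf_j(\zeta,\nu,\tau)+P_j(\zeta,w,t)\log r,$$
where $P_j$ is a homogeneous polynomial of degree $j$ in $(w,t)$. Cut off every $f_j$ in a fixed small neighbourhood of $\nu=-N$. This makes it smooth on the whole sphere and, by (3), changes nothing on $M^\circ$ for small $r$. Borel's lemma gives $F$ with Taylor series $\sum r^{j-k}f_j$ at $r=0$, and $G$ with Taylor series $\sum P_j$ at $(w,t)=0$. By Taylor's formula, the right side of (6) has the expansion $\sum u_j$.

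By (c), any other function with this expansion differs from it by some $e\in C^\infty(M)$. Extend $e$ smoothly to $\mathbf R^n\times\partial\Omega\times\mathbf R$, and add $r^{-k}e(\zeta+r\nu-r\tau N,\zeta,r\tau)$ to $F$. $\square$

**Proposition 8.** *Let $m\in\{1,2\}$ and $k\le0$. For every $f\in\mathcal E_{k-m}$ there is $v\in\mathcal E_k$ with $\Delta^m(d^mv)=f$ on $M^\circ$.*

*Proof.* Let $f\sim\sum f_j$. Since $d=s+O(r^2)$, the Taylor series of $d^m$ is $s^m+\sum_{i\ge1}q_i$, with $q_i$ a homogeneous polynomial of degree $m+i$ in $(w,t)$. By Lemma 6 we can choose $v_j\in\mathcal A_j$, successively for $j=k,k+1,\dots$, so that
$$\Delta^m(s^mv_j)=f_{j-m}-\sum_{i=1}^{j-k}\Delta^m(q_iv_{j-i}).$$
Lemma 7 provides $\hat v\sim\sum v_j$. By (a) and (b), $e=f-L_m\hat v\sim0$, so $e\in C^\infty(M)$ by (c). By §2.1, $L_m^{-1}e\in C^\infty(M)\subset\mathcal E_k$. Take $v=\hat v+L_m^{-1}e$. $\square$

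## 4. THE POISSON KERNEL

*Proof of Theorem 1.* Extend $d$ smoothly to $\mathbf R^n$ and put
$$A(x,\zeta)=\int_0^1(\nabla d)(\zeta+\lambda(x-\zeta))\,d\lambda,\qquad f=2\langle A,\nabla\Phi(w)\rangle.$$
Since $\langle A,x-\zeta\rangle=d$, we have $f=c_nd\,r^{-n}$ at $t=0$. The components of $\nabla\Phi$ are harmonic and lie in $\mathcal A_{1-n}$, so the product rule gives $\Delta f\in\mathcal E_{-n}$. By Proposition 8 there is $v\in\mathcal E_{1-n}$ with $\Delta(f+dv)=0$.

Write $v$ in the form (6), with coefficients $F_1$ and $G_1$, and set $t=0$. Then $r=|x-\zeta|$ and
$$f+dv=d(x)\big[c_nr^{-n}+r^{1-n}F_1(\zeta,r,\nu,0)+G_1(x,\zeta,0)\log r\big].$$
By Proposition 3, this function is $K(x,\zeta)$. We obtain (1) with $F=1+rF_1(\zeta,r,\nu,0)/c_n$ and $G=G_1(x,\zeta,0)/c_n$. $\square$

## 5. THE HARMONIC BERGMAN KERNEL

*Proof of Theorem 2.* We first use the method of images to replace $\Phi(x-y)$ by a function with the same Cauchy data and no interior pole. Put $z=w-2\psi N$. The vectors
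$$z-2dN=w'+(t-s)N\qquad\text{and}\qquad x-y=w'+(s-t)N$$
have the same length, so $\Phi(x-y)=\Phi(z-2dN)$. Take a smooth function $\chi$ equal to $1$ on $[0,3\epsilon]$ and supported in $[0,4\epsilon)$, and define
$$f=\chi(r)\big[\Phi(z)-2d\,(\partial_N\Phi)(z)\big]+(1-\chi(r))\,\Phi(x-y).$$
By (3), $|z|\ge r/2$ on the support of $\chi(r)$. Also, $x=y$ implies $r=2t\le2\epsilon$. Hence $f\in C^\infty(M^\circ)$. The bracket is the first order Taylor approximation to $\Phi(z-2dN)$ about $z$. So, for fixed $\zeta$ and $t>0$,

$$f-\Phi(x-y)=O(d^2)\qquad\text{near }\partial\Omega.\tag{7}$$

Next we expand $f$. Let $h$ be $\Phi$ or $\partial_N\Phi$, and let $l=2-n$ or $1-n$ be its degree. For $r\le4\epsilon$ and $J\ge1$,
$$h(z)=\sum_{j<J}\frac{(-2\psi)^j}{j!}\partial_N^jh(w)+\frac{(-2\psi)^J}{(J-1)!}\int_0^1(1-\lambda)^{J-1}(\partial_N^Jh)(w-2\lambda\psi N)\,d\lambda.$$
By (b), the $j$-th term lies in $\mathcal E_{l+j}$. The remainder is $O_*(r^{l+J})$, because $\psi=O_*(r^2)$, the function $\partial_N^Jh$ is homogeneous of degree $l-J$, and its argument is $O_*(r)$ and has length at least $r/2$. Collecting terms of equal degree gives $\chi(r)h(z)-h(w)\in\mathcal E_{l+1}$. Since $d=s-\psi$, it follows that
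$$f-f_0\in\mathcal E_{3-n},\qquad\text{where}\quad f_0=\Phi(w)-2s\,\partial_N\Phi(w).$$

The function
$$\Delta f_0=-4\,\partial_N^2\Phi(w)=2c_nr^{-n}\big(n\langle\nu,N\rangle^2-1\big)$$
is harmonic, so $\Delta^2f\in\mathcal E_{-1-n}$. Proposition 8 gives $v\in\mathcal E_{1-n}$ such that $u=f+d^2v$ satisfies $\Delta^2u=0$. For $t>0$ this function is smooth in $x\in\overline\Omega$, and (7) and Proposition 4 yield $H(x,y)=\Delta u$.

Now $u-f_0\in\mathcal E_{3-n}$, so $H-\Delta f_0\in\mathcal E_{1-n}$. By Lemma 7,

$$H(x,y)=2c_nr^{-n}\big(n\langle\nu,N\rangle^2-1\big)+r^{1-n}F_1(\zeta,r,\nu,\tau)+G\log r.\tag{8}$$

Here $\zeta$ and $t$ are smooth functions of $y$ in the collar, and $N=\nabla d(\zeta)$. After smooth extension in $y$, this is (2) with $F=n\langle\nu,N\rangle^2-1+rF_1/(2c_n)$.

Formula (8) also gives smoothness off the boundary diagonal when $y$ is in the collar. For $y$ in a compact subset of $\Omega$, take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near that subset, and put $g=(1-\eta)\Phi_y$. Proposition 4 gives $H(\cdot,y)=\Delta(g-d^2L_2^{-1}\Delta^2g)$, which is smooth in $(x,y)$ by §2.1. $\square$

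It remains to justify the change made in the statement.

**Proposition 9.** *For the unit ball in $\mathbf R^n$, $n\ge2$, formula (2) cannot hold for all $x,y$ near the boundary with $F$ independent of its last argument.*

*Proof.* The kernel of the ball is (see [2, Chapter 8] or [4, §6])
$$H(x,y)=\frac{c_n}2\,\frac{(n-4)|x|^4|y|^4+(8\langle x,y\rangle-2n-4)|x|^2|y|^2+n}{(1-2\langle x,y\rangle+|x|^2|y|^2)^{n/2+1}}.$$
Fix a unit vector $e$, and let $x=(1-\alpha)e$ and $y=(1-\beta)e$ with small $\alpha,\beta>0$. Then $\tilde y=(1+\beta)e$, $r=\alpha+\beta$ and $\nu=-e$. With $p=|x||y|=1-r+\alpha\beta$, the formula reduces to
$$H(x,y)=\frac{c_n}2\,\frac{(n-4)p^2+2np+n}{(1-p)^n}.$$
Therefore
$$\frac{r^nH(x,y)}{2c_n}=n-1-(n-2)r+n(n-1)\frac{\alpha\beta}{\alpha+\beta}+O(r^2).$$
If $F$ did not depend on $\tau$, the left side would equal $F(x,y,\alpha+\beta,-e)+O(r^n|\log r|)$. This is an affine function of $(\alpha,\beta)$ plus $o(r)$. By homogeneity, $\alpha\beta/(\alpha+\beta)$ would then be linear, which it is not. $\square$

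## 6. CONCLUDING REMARKS

**6.1 Polar coordinates at the boundary diagonal.** In [4, Theorem 10], kernels on the half-space are described in polar coordinates for $(x'-y',x_n,y_n)$. The passage from there to the variable $x-\tilde y$ treats the ratio [4, (49)] as a smooth function of $(x,r,\nu)$. That ratio equals $(1-2x_ny_n/r^2)^{-1}$, which has no limit as $x$ and $y$ approach the boundary along a common normal. This is where $\tau$ is lost.

Theorem 2 implies the description in the original polar coordinates. Let $\rho$ be the nearest point projection onto $\partial\Omega$. As in [4, (72)], put $V=(\rho(x)-\rho(y),d(x),d(y))$ for $x,y$ in the collar, and write $V/|V|=\omega=(\omega_0,\omega_1,\omega_2)$. Then
$$x-\tilde y=|V|\,W,\qquad W=\omega_0+\omega_1N_{\rho(x)}+\omega_2N_{\rho(y)}.$$
Since $d(x),d(y)\le r$ and $|\rho(x)-\rho(y)|\le3r$, we have $|W|\ge1/4$. So $r=|V||W|$, $\nu=W/|W|$, $\tau=\omega_2/|W|$ and $\log|W|$ are smooth functions of $(x,y,|V|,\omega)$ on the relevant set. Substitution in (2) gives
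$$H(x,y)=|V|^{-n}F_2(x,y,|V|,\omega)+G(x,y)\log|V|$$
with $F_2$ smooth.

**6.2 Dependence on the additional variable.** In Lemma 7, each $f_j$ is a polynomial in $\tau$, and the correction $e$ vanishes to infinite order at $r=0$. Hence every Taylor coefficient in $r$ of the function $F_1$ in (8) is a polynomial in $\tau$. The variable $\tau$ does not enter the leading term or the logarithmic term. It vanishes for $y\in\partial\Omega$, where the formula of [4, Theorem 2] therefore holds as printed.

## REFERENCES

[1] E. Almansi: *Sull'integrazione dell'equazione differenziale* $\Delta^{2n}=0$, Ann. Mat. Pura Appl. (3) **2** (1899), 1–51.

[2] S. Axler, P. Bourdon, W. Ramey: *Harmonic function theory*, 2nd ed., Springer, 2001.

[3] C.V. Coffman, J. Cohen: *The duals of harmonic Bergman spaces*, Proc. Amer. Math. Soc. **110** (1990), 697–704.

[4] M. Engliš: *Boundary singularity of Poisson and harmonic Bergman kernels*, arXiv:1503.06440 (2015). Statements and numbering are quoted from this version.

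[5] C. Fefferman: *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. **26** (1974), 1–65.

[6] P.R. Garabedian: *Partial differential equations*, Wiley, 1964.

[7] C. Guillarmou, S. Moroianu, J. Park: *Bergman and Calderón projectors for Dirac operators*, arXiv:1009.3179.

[8] F. Hang, X. Wang, X. Yan: *An integral equation in conformal geometry*, arXiv:math/0703821.

[9] L. Hörmander: *The analysis of linear partial differential operators I*, Springer, 1983.

[10] H. Kang, H. Koo: *Estimates of the harmonic Bergman kernel on smooth domains*, J. Funct. Anal. **185** (2001), 220–239.

[11] V.A. Kondrat'ev: *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. **16** (1967), 209–292.

[12] S.G. Krantz: *Calculation and estimation of the Poisson kernel*, J. Math. Anal. Appl. **302** (2005), 143–148.

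[13] J.M. Lee, T.H. Parker: *The Yamabe problem*, Bull. Amer. Math. Soc. **17** (1987), 37–91.

[14] J.-L. Lions, E. Magenes: *Problèmes aux limites non homogènes et applications*, vol. 1, Dunod, 1968.

[15] M. Mayer, C.B. Ndiaye: *Asymptotics of the Poisson kernel and Green's functions of the fractional conformal Laplacian*, arXiv:2107.11743.

[16] R.T. Seeley: *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. **15** (1964), 625–626.
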